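\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,times}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Point}[equation]{}
\theoremstyle{remark}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\HH}{\mathscr H}
\newcommand{\Sch}{\mathscr S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cA}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\Eo}{E^\circ}
\newcommand{\Nbar}{\overline N}
\newcommand{\gedom}{\trianglerighteq}
\newcommand{\gdom}{\vartriangleright}
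\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\comp}{comp}

\title[Tilting modules for cyclotomic Schur algebras]{A short proof of the
tilting module theorem for cyclotomic Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short proof of Mathas's description of the tilting
modules of the cyclotomic $q$--Schur algebras. Starting from the cellular
bases of Dipper, James and Mathas, the proof needs only two elementary
lemmas on double cosets and some dimension counts. No trace form,
seminormal form or change of rings is used. The argument applies to all
values of the parameters, and it corrects the original statement when
$q^2=-1$.
\end{abstract}
\maketitle

\section{Introduction}

The cyclotomic $q$--Schur algebra of Dipper, James and Mathas~\cite{DJM} is
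the endomorphism algebra $\Sch$ of a module
$M(\Lambda)=\bigoplus_{\mu\in\Lambda}m_\mu\HH$ for the Ariki--Koike algebra
$\HH$ with parameters $q,Q_1,\dots,Q_r$. It is quasi--hereditary, so
Ringel's theory~\cite{Ringel} attaches an indecomposable tilting module
$T(\lambda)$ to each multipartition $\lambda$ in $\Lambda$. These modules
were described by Mathas~\cite[Theorem~6.17]{M:tilt}. Our aim is to give a
simpler proof of his theorem.

The model is Donkin's theorem that the indecomposable tilting modules of a
$q$--Schur algebra of large enough rank are the indecomposable summands of
products of exterior powers~\cite{Donkin:tilt,Donkin:book}; see
also~\cite{Brundan}. Mathas replaces these products by the modules
$E(\alpha)=\Hom_\HH(M(\Lambda),n_\alpha\HH)$, where $n_\alpha$ is a signed
version of $m_\alpha$. He finds two bases of $E(\alpha)$. One of them yields
a Weyl filtration, and pairing the two shows that $E(\alpha)$ is self--dual.
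The pairing comes from the trace form on $\HH$, and its non--degeneracy
rests on the seminormal forms and a long trace calculation
from~\cite{M:gendeg}. Hu and Mathas~\cite{HM} later obtained a graded
analogue for linear quivers.

We do not prove self--duality, and we do not use the fact that $\HH$ is a
symmetric algebra~\cite{MM}. Instead we work with the submodule
$\Eo(\alpha)=n_\alpha\Hom_\HH(M(\Lambda),\HH)$ of $E(\alpha)$. Our first
lemma gives a criterion for $m_\mu T_wn_\alpha$ to vanish, by reducing to a
single defining relation of~$\HH$. This one lemma bounds three things from
above: the factors of a filtration of $\Eo(\alpha)$ by quotients of Weyl
modules, the factors of a filtration by quotients of dual Weyl modules, and
the dimension of $E(\alpha)$. In each case a dimension count forces
equality. The second lemma, a comparison of lengths, takes the place of the
trace form.

As in~\cite{M:tilt}, we assume that $\Lambda$ contains every multipartition
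of $n$. Mathas also assumes that the $Q_s$ are distinct and non--zero. We
show that the indecomposable tilting modules are the indecomposable summands
of the $\Eo(\lambda)$ for \emph{all} parameters, and that
$\Eo(\alpha)=E(\alpha)$ provided that
\[
Q_1,\dots,Q_r\text{ are distinct, and either }q^2\ne-1\text{ or }n=1.
\tag{$\dagger$}
\]
The condition on $q$ is missing from the arXiv version of~\cite{M:tilt}, to
which all of our references are made, and it cannot be omitted: if $q^2=-1$
and $n\ge2$ then the theorem as stated there is false
(Remark~\ref{counterexample}). So Theorem~\ref{main} proves that statement
in every case in which it is true, and repairs it in the remaining cases.

Several of the ingredients have a history. For $r=1$ our double coset
arguments are the classical ones of Dipper and James~\cite{DJ:reps}. The
twisted cellular basis, and the fact that $m_\lambda\HH n_{\lambda'}$ has
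rank one, are due to Du and Rui~\cite{DuRui}. The vanishing criterion, the
method of spanning and counting, and the shape of the Weyl filtration are
adapted from \cite[5.8, 5.9 and 6.13]{M:tilt}. The module $\Eo(\alpha)$ is
the cyclic module of \cite[6.12]{M:tilt}; as we recall, Mathas's later
accounts take it as the definition, and we claim no originality for using
it. A condition like $(\dagger)$ also occurs in Rouquier's work on faithful
covers~\cite{Rouquier}. None of these results is assumed here. Our
contribution is the factorization in Lemma~\ref{vanishing} and the direct
route to the dual Weyl filtration.

The paper is arranged as follows. Section~2 sets up notation and states the
results that we quote. Section~3 proves the two lemmas on double cosets.
Sections~4 and~5 construct the Weyl and dual Weyl filtrations of
$\Eo(\alpha)$. Section~6 compares $\Eo(\alpha)$ with $E(\alpha)$ and deduces
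the main theorem.

\section{Cyclotomic Schur algebras}

Here we collect what we need from~\cite{DJM}, rescaled to suit our quadratic
relation, together with Ringel's theorem. The notation mostly
follows~\cite{M:tilt}.

Let $R$ be a field, let $r,n\ge1$, and let $q,Q_1,\dots,Q_r\in R$ with
$q\ne0$. The {\sf Ariki--Koike algebra} $\HH$ is generated by
$T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$, in which
$T_0T_1T_0T_1=T_1T_0T_1T_0$, and to
\[
(T_0-Q_1)\cdots(T_0-Q_r)=0,\qquad (T_i-q)(T_i+q^{-1})=0\quad(1\le i<n).
\]
Let $*$ be the anti--involution fixing every $T_i$. The symmetric group
$\Sym_n$ acts on $\{1,\dots,n\}$ from the right; we write $s_i=(i,i+1)$,
$\ell$ for the length function, and $T_w$ for the element of $\HH$ given by
a reduced expression for $w$. The elements
$L_k=T_{k-1}\cdots T_1T_0T_1\cdots T_{k-1}$ commute with each other. For any
polynomial $f$, the product $f(L_1)\cdots f(L_a)$ commutes with $T_w$ for
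all $w\in\Sym_a\times\Sym_{n-a}$.

We use the standard facts about double cosets of standard Young subgroups
$W_1,W_2$ of $\Sym_n$. Every $w$ can be written as $w=w_1dw_2$, with lengths
adding, where $w_i\in W_i$ and $d$ is the unique shortest element of
$W_1wW_2$. This $d$ is the only element of the double coset such that $d$ is
increasing on each orbit of $W_1$ and $d^{-1}$ is increasing on each orbit
of $W_2$.

A {\sf multicomposition} $\mu=(\mu^{(1)},\dots,\mu^{(r)})$ is an $r$--tuple
of compositions of total size~$n$. If all components are partitions it is a
{\sf multipartition}, and we write $\mu\vdash n$. We write
$\lambda\gedom\mu$ if
\[
\sum_{c<s}|\lambda^{(c)}|+\sum_{j\le i}\lambda^{(s)}_j\ \ge\
\sum_{c<s}|\mu^{(c)}|+\sum_{j\le i}\mu^{(s)}_j
\qquad\text{for all $s$ and $i$,}
\]
and $\lambda\gdom\mu$ if also $\lambda\ne\mu$. The least multipartition is
$\omega=((0),\dots,(0),(1^n))$. The {\sf conjugate} $\lambda'$ of a
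multipartition, or $\ft'$ of a tableau, is obtained by transposing each
component and reversing the order of the components. Conjugation reverses
$\gedom$ on multipartitions.

Let $\ft^\mu$ be the $\mu$--tableau containing $1,\dots,n$ in order along
the rows of its first component, then its second, and so on. Let $\Sym_\mu$
be its row stabilizer, and let $\comp_\mu(k)$ be the number of the component
of $\ft^\mu$ which contains $k$. For $\lambda\vdash n$ let $\Std(\lambda)$
be the set of standard $\lambda$--tableaux, and define $d(\ft)\in\Sym_n$ by
$\ft=\ft^\lambda d(\ft)$.

Put $a_s=|\mu^{(1)}|+\dots+|\mu^{(s-1)}|$ and define
\begin{align*}
m_\mu&=\sum_{w\in\Sym_\mu}q^{\ell(w)}T_w\cdot
        \prod_{s=2}^r\prod_{k=1}^{a_s}(L_k-Q_s),\\
n_\mu&=\sum_{w\in\Sym_\mu}(-q)^{-\ell(w)}T_w\cdot
        \prod_{s=2}^r\prod_{k=1}^{a_s}(L_k-Q_{r+1-s}).
\end{align*}
In each case the sum commutes with the product, so $m_\mu$ and $n_\mu$ are
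fixed by $*$. Set $M(\mu)=m_\mu\HH$ and $N(\mu)=n_\mu\HH$. If
$s_i\in\Sym_\mu$ then
\begin{equation}\label{rows}
m_\mu T_i=qm_\mu,\quad m_\mu\in\HH(T_i+q^{-1}),\quad
T_in_\mu=-q^{-1}n_\mu,\quad n_\mu\in(T_i-q)\HH.
\end{equation}

Replacing $(q,Q_1,\dots,Q_r)$ by $(-q^{-1},Q_r,\dots,Q_1)$ leaves the
relations of $\HH$, and condition~$(\dagger)$, unchanged, and it
interchanges $m_\mu$ and $n_\mu$. Every result about these elements
therefore has a {\sf twisted} version. (Thus $n_\mu$ is the element $m_\mu'$
of \cite[Section~4]{M:tilt}. The formula displayed there for $u^-_\mu$ lists
the components of $\mu$ in the opposite order, but it is $m'_\mu$ that is
used.)

A $\lambda$--tableau of {\sf type} $\mu$ is a filling of the diagram of
$\lambda$ with $\mu^{(s)}_i$ copies of each pair $(i,s)$. Order these pairs
first by $s$ and then by $i$. The tableau is {\sf semistandard} if its rows
weakly increase, its columns strictly increase, and every entry $(i,s)$ of
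its $t$th component has $s\ge t$. Let $K_{\lambda\mu}$ be the number of
semistandard $\lambda$--tableaux of type $\mu$. Then $K_{\lambda\mu}\ne0$
only if $\lambda\gedom\mu$.

If $\ft\in\Std(\lambda)$, let $\mu(\ft)$ be the tableau of type $\mu$ that
results from replacing each entry by its row and component in $\ft^\mu$. The
only semistandard $\lambda$--tableau of type $\lambda$ is
$\sT^\lambda=\lambda(\ft^\lambda)$, and we identify $\ft$ with
$\omega(\ft)$. For a semistandard $\lambda$--tableau $\sT$ of type $\mu$ put
\[
h_\sT=\sum_{\ft\in\Std(\lambda),\ \mu(\ft)=\sT}q^{\ell(d(\ft))}T_{d(\ft)}.
\]

\begin{Point}[Dipper--James--Mathas {\cite[Theorems 3.26 and 4.14]{DJM}}]
\label{H basis}
The elements $T_{d(\fs)}^*m_\lambda T_{d(\ft)}$, for $\lambda\vdash n$ and
$\fs,\ft\in\Std(\lambda)$, form a cellular basis of $\HH$. For each
multicomposition $\mu$, the elements $h_\sS^*m_\lambda T_{d(\ft)}$ form a
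basis of $M(\mu)$, where $\lambda\vdash n$, $\ft\in\Std(\lambda)$ and $\sS$
is a semistandard $\lambda$--tableau of type $\mu$.
\end{Point}

In particular, the cellular basis elements whose shape strictly dominates
$\lambda$ span a $*$--stable ideal $\HH(\lambda)$, and the images of the
$m_\lambda T_{d(\ft)}$ form a basis of the {\sf Specht module}
$S(\lambda)=(M(\lambda)+\HH(\lambda))/\HH(\lambda)$. Different sums $h_\sS$
of a given type and shape involve disjoint sets of tableaux. Hence
$M(\mu)\cap\HH(\lambda)$ is spanned by the basis elements of $M(\mu)$ whose
shape strictly dominates $\lambda$. We write $\HH'(\lambda)$ and $h'_\sS$
for the twisted versions of $\HH(\lambda)$ and $h_\sS$.

From now on $\Lambda$ is a finite set of multicompositions of $n$ which
contains all of the multipartitions; in the language of~\cite{M:tilt},
$\Lambda$ is saturated and $\omega\in\Lambda$. The {\sf cyclotomic
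$q$--Schur algebra} is $\Sch=\End_\HH(M(\Lambda))$, where
$M(\Lambda)=\bigoplus_{\mu\in\Lambda}M(\mu)$. Let $\varphi_\mu\in\Sch$ be
the projection onto $M(\mu)$. All $\Sch$--modules are finite dimensional
right modules.

\begin{Point}[Dipper--James--Mathas {\cite[Section 6]{DJM}}]
\label{S basis}
If $\sS$ and $\sT$ are semistandard $\lambda$--tableaux of types
$\mu,\nu\in\Lambda$, then there is a map
$\varphi_{\sS\sT}\in\varphi_\mu\Sch\varphi_\nu$ with
$\varphi_{\sS\sT}(m_\nu)=h_\sS^*m_\lambda h_\sT$. These maps form a cellular
basis of $\Sch$, with anti--involution
$\varphi_{\sS\sT}^*=\varphi_{\sT\sS}$. The algebra $\Sch$ is
quasi--hereditary for the dominance order, and its standard modules are the
cell modules.
\end{Point}

Explicitly, the basis elements whose shape strictly dominates $\lambda$ span
an ideal $\Sch^\lambda$, and for $\varphi\in\Sch$ we have
\begin{equation}\label{cellular}
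\varphi_{\sS\sT}\varphi\equiv\sum_\sU r_\sU\varphi_{\sS\sU}
\pmod{\Sch^\lambda},
\end{equation}
with coefficients $r_\sU$ independent of $\sS$. The cell module, or {\sf
Weyl module}, is
$\Delta(\lambda)=(\varphi_\lambda\Sch+\Sch^\lambda)/\Sch^\lambda$. It has
basis $\varphi_\sT=\varphi_{\sT^\lambda\sT}+\Sch^\lambda$, so
$\dim\Delta(\lambda)\varphi_\mu=K_{\lambda\mu}$. The costandard module
$\nabla(\lambda)$ is its contragredient dual $\Hom_R(\Delta(\lambda),R)$, on
which $\Sch$ acts through $*$. Note also that
$\varphi_\lambda=\varphi_{\sT^\lambda\sT^\lambda}$ and
$\varphi_{\sS\sT}=\varphi_{\sS\sT^\lambda}\varphi_{\sT^\lambda\sT}$, so
$\Sch^\lambda\subseteq\sum_\rho\Sch\varphi_\rho\Sch$, summed over the
multipartitions $\rho\gdom\lambda$.

By (\ref{H basis}) and (\ref{S basis}), composition with
$M(\lambda)\to S(\lambda)$ embeds $\Delta(\lambda)$ in
$\Hom_\HH(M(\Lambda),S(\lambda))$. Since $m_\omega=1$, we have
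$\varphi_\omega\Sch\varphi_\omega\cong\HH$, and the embedding identifies
$\Delta(\lambda)\varphi_\omega$ with $S(\lambda)$.

\begin{Lemma}\label{socle}
Suppose that $U$ is a non--zero submodule of $\Delta(\lambda)$. Then
$U\varphi_\omega\ne0$.
\end{Lemma}

\begin{proof}
Regard a non--zero element of $U$ as a map
$\psi\colon M(\Lambda)\to S(\lambda)$, and choose $\mu$ with
$\psi(m_\mu)\ne0$. The composite of $\psi$ with $\HH\to M(\mu)$,
$h\mapsto m_\mu h$, is a non--zero element of $U\varphi_\omega$.
\end{proof}

A {\sf tilting module} is a module with both a Weyl filtration and a dual
Weyl filtration; that is, one filtration with factors $\Delta(\lambda)$ and
another with factors $\nabla(\lambda)$. The filtration multiplicities are
well defined because $\Sch$ is quasi--hereditary.

\begin{Point}[Ringel \cite{Ringel}]\label{Ringel}
For each $\lambda\vdash n$ there is a unique indecomposable tilting module
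$T(\lambda)$ such that $[T(\lambda):\Delta(\lambda)]=1$, and
$[T(\lambda):\Delta(\mu)]=0$ unless $\lambda\gedom\mu$. Every tilting module
is a direct sum of modules $T(\lambda)$.
\end{Point}

\section{Double cosets}

This section contains all of the calculations in $\HH$. Throughout, $\mu$
and $\alpha$ are multicompositions of $n$.

\begin{Definition}
A permutation $w$ is {\sf $(\mu,\alpha)$--admissible} if
\begin{itemize}
\item[(a)] $w$ sends distinct entries of any row of $\ft^\mu$ to distinct
rows of $\ft^\alpha$; and
\item[(b)] $\comp_\mu(k)+\comp_\alpha(kw)>r$ for $1\le k\le n$.
\end{itemize}
\end{Definition}

Each condition depends only on the double coset $\Sym_\mu w\Sym_\alpha$. Let
\begin{align*}
Z(\mu,\alpha)&=\{\,h\in\HH\mid m_\mu hn_\alpha=0\,\},\\
Z_0(\mu,\alpha)&=\{\,h\in\HH\mid m_\mu h=0\,\}+
                 \{\,h\in\HH\mid hn_\alpha=0\,\}\subseteq Z(\mu,\alpha).
\end{align*}

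\begin{Lemma}\label{vanishing}
Suppose that $w$ is not $(\mu,\alpha)$--admissible. Then
$T_w\in Z(\mu,\alpha)$. If $(\dagger)$ holds then $T_w\in Z_0(\mu,\alpha)$.
\end{Lemma}

\begin{proof}
We will find a factorization $T_w=AB$, a generator $Y$ of $\HH$, and
polynomials $f$ and $g$, coprime when $(\dagger)$ holds, such that
\[
f(Y)g(Y)=0,\qquad m_\mu A\in\HH g(Y),\qquad Bn_\alpha\in f(Y)\HH.
\]
This is enough. It gives $m_\mu ABn_\alpha=0$ at once. Moreover, if
$ff_1+g_1g=1$ then
\[
T_w=Af(Y)f_1(Y)B+Ag_1(Y)g(Y)B,
\]
where the first summand is killed on the left by $m_\mu$ and the second is
killed on the right by~$n_\alpha$.

Suppose that (a) fails, so that $n\ge2$. Write $w=w_1dw_2$ with respect to
$\Sym_\mu$ and $\Sym_\alpha$. Then (a) fails for $d$. As $d$ is increasing
on the rows of $\ft^\mu$, there are entries $k,k+1$ of one row of $\ft^\mu$
whose images lie in one row of $\ft^\alpha$. As $d^{-1}$ is increasing on
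that row, these images are consecutive, say $j$ and $j+1$. Hence
$s_kd=ds_j$ has length $\ell(d)+1$, and $T_kT_d=T_dT_j$. By (\ref{rows}) we
may take $A=T_{w_1}T_d$, $B=T_{w_2}$, $Y=T_j$, $f(Y)=Y-q$ and
$g(Y)=Y+q^{-1}$.

Now suppose that (b) fails, say $\comp_\mu(k)=s$ and
$\comp_\alpha(kw)\le r-s$. Take $Y=T_0=L_1$ and
\[
f(Y)=\prod_{t\le s}(Y-Q_t),\qquad g(Y)=\prod_{t>s}(Y-Q_t).
\]
Put $a=|\mu^{(1)}|+\dots+|\mu^{(s)}|$ and
$b=|\alpha^{(1)}|+\dots+|\alpha^{(r-s)}|$. Then $k\le a$ and $kw\le b$, and
by definition
\[
m_\mu\in\HH\,g(L_1)\cdots g(L_a),\qquad
n_\alpha\in f(L_1)\cdots f(L_b)\,\HH.
\]
This time write $w=w_1dw_2$ with respect to $\Sym_a\times\Sym_{n-a}$ and
$\Sym_b\times\Sym_{n-b}$. The two products above commute with $T_{w_1}$ and
$T_{w_2}$, respectively, so $m_\mu T_{w_1}\in\HH g(Y)$ and
$T_{w_2}n_\alpha\in f(Y)\HH$. Like $w$, the permutation $d$ sends some
element of $\{1,\dots,a\}$ into $\{1,\dots,b\}$. Since $d$ is increasing on
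the first set, $1d\le b$; since $d^{-1}$ is increasing on the second,
$1d=1$. Therefore $T_d$ commutes with $Y$, and we may again take
$A=T_{w_1}T_d$ and $B=T_{w_2}$.
\end{proof}

\begin{Corollary}\label{spanning}
Suppose that $\lambda\vdash n$. There is a set
$\cA(\lambda,\alpha)\subseteq\Std(\lambda)$, which $\fa\mapsto\alpha(\fa')$
maps injectively to the semistandard $\lambda'$--tableaux of type $\alpha$,
such that for every $\ft\in\Std(\lambda)$
\begin{enumerate}
\item $T_{d(\ft)}\in\sum_{\fa\in\cA(\lambda,\alpha)}RT_{d(\fa)}
       +Z(\lambda,\alpha)$; and
\item $T_{d(\ft)}^*\in\sum_{\fa\in\cA(\lambda,\alpha)}RT_{d(\fa)}^*
       +Z(\alpha,\lambda)$.
\end{enumerate}
In particular, $\#\cA(\lambda,\alpha)\le K_{\lambda'\alpha}$. If $(\dagger)$
holds then $Z$ can be replaced by $Z_0$.
\end{Corollary}

\begin{proof}
The rows and columns of $\alpha(\ft')$ weakly increase. If $d(\ft)$ is
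$(\lambda,\alpha)$--admissible then (a) says that the columns strictly
increase and (b) is the condition on components, so $\alpha(\ft')$ is
semistandard. Form $\cA(\lambda,\alpha)$ by choosing one such $\ft$ for each
semistandard tableau which arises in this way.

If $d(\ft)$ is not admissible then (i) holds by Lemma~\ref{vanishing}.
Otherwise $\alpha(\ft')=\alpha(\fa')$ for some $\fa\in\cA(\lambda,\alpha)$,
so $d(\ft)$ and $d(\fa)$ lie in the same coset $d\Sym_\alpha$, with $d$ of
minimal length. By (\ref{rows}), $T_{d(\ft)}n_\alpha$ and
$T_{d(\fa)}n_\alpha$ are both obtained by multiplying $T_dn_\alpha$ by
non--zero scalars. Hence $T_{d(\ft)}\in RT_{d(\fa)}+Z_0(\lambda,\alpha)$,
proving (i). Part (ii) follows by twisting (i) and applying~$*$.
\end{proof}

For $\lambda\vdash n$ set $\ft_\lambda=(\ft^{\lambda'})'$,
$w_\lambda=d(\ft_\lambda)$ and
$z_\lambda=m_\lambda T_{w_\lambda}n_{\lambda'}$. The columns of
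$\ft_\lambda$ are the rows of $\ft^{\lambda'}$.

\begin{Lemma}\label{triangular}
Suppose that $h=\sum_{\ft\in\Std(\lambda)}r_\ft T_{d(\ft)}$, where the
scalars $r_\ft$ are not all zero. Then
$m_\lambda hT_en_{\lambda'}=cz_\lambda$ for some $e\in\Sym_n$ and some
non--zero $c\in R$.
\end{Lemma}

\begin{proof}
We first show that every $(\lambda,\lambda')$--admissible permutation $w$
lies in $\Sym_\lambda w_\lambda\Sym_{\lambda'}$. Let $\lambda^{(s)}$ be the
last non--empty component of $\lambda$, and let $C$ be the first column of
this component of $\ft_\lambda$. By (b) the entries of $C$ all lie in
component $s$ of $\ft^\lambda w$, and by (a) they lie in different rows. So
there is exactly one of them in each row of that component. Deleting these
entries and repeating, we find that corresponding rows of $\ft^\lambda w$
and $\ft_\lambda$ meet each row of $\ft^{\lambda'}$ in the same number of
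entries. This proves the claim. As $\ft_\lambda$ is standard, $w_\lambda$ is
the shortest element of its double coset. So, by Lemma~\ref{vanishing},
\begin{equation}\label{short}
m_\lambda T_wn_{\lambda'}=0\quad
\text{whenever $\ell(w)\le\ell(w_\lambda)$ and $w\ne w_\lambda$.}
\end{equation}

Choose $\ft$ with $r_\ft\ne0$ and $\ell(d(\ft))$ maximal, and put
$e=d(\ft)^{-1}w_\lambda$. Suppose that a node $x$ precedes a node $y$ in
$\ft^\lambda$ but follows it in $\ft$. Since $\ft$ is standard, $y$ lies
either in a later component than $x$ or in an earlier column of the same
component. Either way, $x$ follows $y$ in $\ft_\lambda$. Thus every
inversion of $d(\ft)$ is an inversion of $w_\lambda$. This means that
$\ell(w_\lambda)=\ell(d(\ft))+\ell(e)$, so $T_{d(\ft)}T_e=T_{w_\lambda}$.

If $\fs\ne\ft$ and $r_\fs\ne0$, then $T_{d(\fs)}T_e$ is either
$T_{d(\fs)e}$, with lengths adding, or a linear combination of elements
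$T_w$ with $\ell(w)<\ell(d(\fs))+\ell(e)$. Since $d(\fs)e\ne w_\lambda$ and
$\ell(d(\fs))+\ell(e)\le\ell(w_\lambda)$, these terms all contribute zero by
(\ref{short}). Hence $m_\lambda hT_en_{\lambda'}=r_\ft z_\lambda$.
\end{proof}

\section{Weyl filtrations}

We now introduce the modules that will turn out to be tilting. Let
$X=\varphi_\omega\Sch=\Hom_\HH(M(\Lambda),\HH)$. This is an
$(\HH,\Sch)$--bimodule with basis the maps $\varphi_{\fs\sT}$, for $\fs$
standard. By (\ref{H basis}) and (\ref{S basis}), evaluation at $m_\mu$
identifies $X\varphi_\mu$ with $\HH m_\mu$. So if $I$ is a right ideal of
$\HH$ then $IX$ is an $\Sch$--submodule of $X$, and
\begin{equation}\label{weights}
(IX)\varphi_\mu\cong Im_\mu\qquad\text{for all $\mu\in\Lambda$.}
\end{equation}

\begin{Definition}
For a multicomposition $\alpha$ let
$E(\alpha)=\Hom_\HH(M(\Lambda),N(\alpha))$, and let $\Eo(\alpha)$ be its
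submodule $n_\alpha X=N(\alpha)X$.
\end{Definition}

\begin{Theorem}\label{Weyl}
Suppose that $\alpha$ is a multicomposition. Then $\Eo(\alpha)$ has a Weyl
filtration in which $\Delta(\lambda)$ occurs $K_{\lambda'\alpha}$ times. The
maps $n_\alpha\varphi_{\fa\sT}$ form a basis of $\Eo(\alpha)$, where
$\lambda\vdash n$, $\fa\in\cA(\lambda,\alpha)$ and $\sT$ is a semistandard
$\lambda$--tableau with type in $\Lambda$.
\end{Theorem}

\begin{proof}
If $\sT$ has shape $\lambda$ and type $\mu$ then $n_\alpha\varphi_{\fs\sT}$
sends $m_\mu$ to a scalar multiple of
$n_\alpha T_{d(\fs)}^*m_\lambda h_\sT$. By Corollary~\ref{spanning}(i) and
$*$, it is therefore a linear combination of the $n_\alpha\varphi_{\fa\sT}$
with $\fa\in\cA(\lambda,\alpha)$.

List the elements of $\bigcup_\lambda\cA(\lambda,\alpha)$ as
$\fa_1,\dots,\fa_k$, with shapes $\lambda_1,\dots,\lambda_k$, in such a way
that $\lambda_i\gdom\lambda_j$ implies $i<j$. Let $E_j$ be the span of all
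$n_\alpha\varphi_{\fa_i\sT}$ with $i\le j$. By the first paragraph,
$E_k=\Eo(\alpha)$ and $n_\alpha(X\cap\Sch^{\lambda_j})\subseteq E_{j-1}$.
So, by (\ref{cellular}), each $E_j$ is a submodule and there is a surjective
homomorphism
\[
\pi_j\colon\Delta(\lambda_j)\longrightarrow E_j/E_{j-1},\qquad
\varphi_\sT\longmapsto n_\alpha\varphi_{\fa_j\sT}+E_{j-1}.
\]
Now $\Eo(\alpha)\varphi_\omega\cong N(\alpha)$ by (\ref{weights}), and the
dimension of $N(\alpha)$ is given by the twisted version of (\ref{H basis}).
Hence
\[
\dim N(\alpha)\le\sum_{j=1}^k\dim\Delta(\lambda_j)\varphi_\omega
 \le\sum_{\lambda\vdash n}K_{\lambda'\alpha}\,\#\Std(\lambda)
 =\dim N(\alpha).
\]
Both inequalities must be equalities. The second gives
$\#\cA(\lambda,\alpha)=K_{\lambda'\alpha}$. The first gives
$(\ker\pi_j)\varphi_\omega=0$, so $\ker\pi_j=0$ by Lemma~\ref{socle}.
\end{proof}

\begin{Corollary}\label{rank one}
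Suppose that $\lambda\vdash n$ and $\nu=\lambda'$. Then
\begin{enumerate}
\item $\Eo(\nu)\varphi_\rho=0$ for all multipartitions $\rho\gdom\lambda$;
\item $\HH(\lambda)n_\nu=0$ and $m_\lambda\HH'(\nu)=0$; and
\item $m_\lambda\HH n_\nu=Rz_\lambda$, and $z_\lambda\ne0$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Let $\rho,\beta\vdash n$. By (\ref{weights}) and the Theorem,
$\Eo(\beta)\varphi_\rho\cong n_\beta\HH m_\rho=(m_\rho\HH n_\beta)^*$ has
dimension $\sum_\sigma K_{\sigma'\beta}K_{\sigma\rho}$. A term of this sum
is non--zero only if $\beta'\gedom\sigma\gedom\rho$. This gives (i), and
also (ii), because $\HH(\lambda)$ is generated by the $m_\rho$ with
$\rho\gdom\lambda$ and $\HH'(\nu)$ by the $n_\beta$ with $\beta\gdom\nu$. If
$\rho=\lambda$ and $\beta=\nu$ then the sum is~$1$. The corresponding basis
element is $n_\nu\varphi_{\fa\sT^\lambda}$ with $\nu(\fa')=\sT^\nu$; that
is, $\fa=\ft_\lambda$. This proves~(iii).
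\end{proof}

\section{Contragredient duality}

In this section we realize $\nabla(\lambda)$ as a quotient of
$\Eo(\lambda')$, and use this to filter $\Eo(\alpha)$ a second time. For
$\nu\vdash n$ let $\Nbar(\nu)$ be the right ideal $N(\nu)\cap\HH'(\nu)$.

\begin{Proposition}\label{nabla}
Suppose that $\lambda\vdash n$ and $\nu=\lambda'$. Then
$\Eo(\nu)/\Nbar(\nu)X\cong\nabla(\lambda)$.
\end{Proposition}

\begin{proof}
Write $W=\Eo(\nu)/\Nbar(\nu)X$. If $\theta\in\Eo(\nu)$ and
$\varphi\in\varphi_\lambda\Sch$ then
$\theta\varphi^*\in\Eo(\nu)\varphi_\lambda$. By
Corollary~\ref{rank one}(iii) we can define a scalar
$\langle\theta,\varphi\rangle$ by
\[
(\theta\varphi^*)(m_\lambda)=\langle\theta,\varphi\rangle\,z_\lambda^*.
\]
Plainly $\langle\theta\psi,\varphi\rangle=\langle\theta,\varphi\psi^*\rangle$
for all $\psi\in\Sch$. The pairing vanishes when $\varphi\in\Sch^\lambda$,
since $\Eo(\nu)\Sch^\lambda=0$ by Corollary~\ref{rank one}(i). It vanishes
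when $\theta\in\Nbar(\nu)X$, since $\Nbar(\nu)m_\lambda=0$ by
Corollary~\ref{rank one}(ii). So it induces a pairing between $W$ and
$\Delta(\lambda)$, or equivalently a homomorphism $W\to\nabla(\lambda)$.

The radical of the pairing in $\Delta(\lambda)$ is a submodule. A non--zero
element of $\Delta(\lambda)\varphi_\omega$ is represented by a non--zero
linear combination $\varphi$ of the maps $\varphi_{\sT^\lambda\ft}$. Then
$\varphi^*(m_\lambda)=h^*m_\lambda$, with $h$ as in Lemma~\ref{triangular}.
Take $e$ from that Lemma and let $\theta=n_\nu T_e^*\varphi_\omega$. Then
\[
(\theta\varphi^*)(m_\lambda)=(m_\lambda hT_en_\nu)^*\ne0.
\]
By Lemma~\ref{socle} the radical is zero, so $W\to\nabla(\lambda)$ is
surjective.

Finally, $W\varphi_\mu\cong N(\nu)m_\mu/\Nbar(\nu)m_\mu$ by (\ref{weights}).
By the twisted version of (\ref{H basis}), this space is spanned by the
images of the elements $n_\nu T_{d(\fv)}m_\mu$, for $\fv\in\Std(\nu)$. By
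Corollary~\ref{spanning}(ii) and $*$, those with $\fv\in\cA(\nu,\mu)$
suffice. Therefore
$\dim W\le\sum_{\mu\in\Lambda}K_{\lambda\mu}=\dim\nabla(\lambda)$, and the
surjection is an isomorphism.
\end{proof}

\begin{Theorem}\label{dual Weyl}
Suppose that $\alpha$ is a multicomposition. Then $\Eo(\alpha)$ has a dual
Weyl filtration.
\end{Theorem}

\begin{proof}
List the semistandard tableaux of type $\alpha$ as $\sU_1,\dots,\sU_k$, with
shapes $\nu_1,\dots,\nu_k$, in such a way that $\nu_i\gdom\nu_j$ implies
$i<j$. Put $g_j=(h'_{\sU_j})^*$ and $N_j=\sum_{i\le j}g_iN(\nu_i)$. By the
twisted version of (\ref{H basis}), the elements $g_jn_{\nu_j}T_{d(\fv)}$
form a basis of $N(\alpha)$, so $N_k=N(\alpha)$ and
\[
g_j\Nbar(\nu_j)\subseteq N(\alpha)\cap\HH'(\nu_j)\subseteq N_{j-1}.
\]
The submodules $N_jX$ filter $\Eo(\alpha)$, and by Proposition~\ref{nabla}
left multiplication by $g_j$ induces a surjection
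$\nabla(\nu_j')\to N_jX/N_{j-1}X$. By Theorem~\ref{Weyl},
\[
\sum_{j=1}^k\dim\nabla(\nu_j')
 =\sum_{\lambda\vdash n}K_{\lambda'\alpha}\dim\Delta(\lambda)
 =\dim\Eo(\alpha),
\]
so all of these surjections are isomorphisms.
\end{proof}

\section{The cyclotomic tilting modules}

It remains to compare $\Eo(\alpha)$ with $E(\alpha)$. This is the only step
which needs $(\dagger)$. For $r=1$, the bound obtained in the next proof is
a form of the semistandard basis theorem of Dipper and
James~\cite{DJ:qWeyl}.

\begin{Proposition}\label{hom}
Suppose that $(\dagger)$ holds. Then $E(\alpha)=\Eo(\alpha)$ for every
multicomposition~$\alpha$.
\end{Proposition}

\begin{proof}
Let $\lambda\vdash n$, $\nu=\lambda'$ and $\mu\in\Lambda$. We claim that
$\dim\Hom_\HH(M(\mu),S(\lambda))\le K_{\lambda\mu}$. Given a homomorphism
$\psi$, write $\psi(m_\mu)=m_\lambda h+\HH(\lambda)$ with
$h=\sum_{\ft\in\Std(\lambda)}r_\ft T_{d(\ft)}$, and define
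\[
\eta_\psi\colon\HH\longrightarrow Rz_\lambda,\qquad
\xi\longmapsto m_\lambda h\xi n_\nu.
\]
The map $\psi\mapsto\eta_\psi$ is linear, and it is injective by
Lemma~\ref{triangular} and Corollary~\ref{rank one}(iii).

If $m_\mu\xi=0$ then $m_\lambda h\xi\in\HH(\lambda)$. So, by
Corollary~\ref{rank one}(ii), $\eta_\psi(\xi)=0$ whenever $m_\mu\xi=0$ or
$\xi n_\nu\in\HH'(\nu)$. In particular, $\eta_\psi$ vanishes on
$Z_0(\mu,\nu)$. Modulo $\HH'(\nu)$, the left ideal $\HH n_\nu$ is spanned by
the $T_{d(\fv)}^*n_\nu$ with $\fv\in\Std(\nu)$, so $\eta_\psi$ is determined
by its values on the $T_{d(\fv)}^*$. By Corollary~\ref{spanning}(ii), it is
even determined by the values with $\fv\in\cA(\nu,\mu)$. There are at most
$K_{\lambda\mu}$ of these, which proves the claim.

Multiplying the filtration of Theorem~\ref{Weyl} by $\varphi_\omega$ gives a
filtration of $N(\alpha)$ with $K_{\lambda'\alpha}$ factors $S(\lambda)$ for
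each $\lambda$. Since $\Hom_\HH(M(\Lambda),-)$ is left exact,
\[
\dim E(\alpha)\le\sum_{\lambda\vdash n}K_{\lambda'\alpha}
   \sum_{\mu\in\Lambda}K_{\lambda\mu}=\dim\Eo(\alpha).\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{main}
Suppose that $R$ is a field and that $\Lambda$ is saturated, with
$\omega\in\Lambda$. Let $q\ne0$ and $Q_1,\dots,Q_r$ be arbitrary elements of
$R$.
\begin{enumerate}
\item For each $\lambda\vdash n$ there are integers $e_{\lambda\mu}\ge0$
such that
\[
\Eo(\lambda)\cong T(\lambda')\oplus
   \bigoplus_{\lambda'\gdom\mu}T(\mu)^{e_{\lambda\mu}}.
\]
\item The indecomposable tilting modules of $\Sch$ are precisely the
indecomposable direct summands of the modules $\Eo(\lambda)$, for
$\lambda\vdash n$.
\item If $(\dagger)$ holds then {\rm(i)} and {\rm(ii)} are true with
$E(\lambda)=\Hom_\HH(M(\Lambda),N(\lambda))$ in place of $\Eo(\lambda)$.
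\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorems~\ref{Weyl} and~\ref{dual Weyl}, $\Eo(\lambda)$ is a tilting
module with $[\Eo(\lambda):\Delta(\mu)]=K_{\mu'\lambda}$. This number is $1$
if $\mu=\lambda'$, and it is $0$ unless $\lambda'\gedom\mu$. By
(\ref{Ringel}), $\Eo(\lambda)$ is therefore a direct sum of modules $T(\mu)$
with $\lambda'\gedom\mu$. Among these only $T(\lambda')$ has
$\Delta(\lambda')$ as a factor, so it occurs exactly once. This proves (i).
Part (ii) follows because conjugation permutes the multipartitions, and
(iii) follows from Proposition~\ref{hom}.
\end{proof}

\begin{Remark}\label{counterexample}
Suppose that $q^2=-1$ and $n\ge2$. Then (i) and (ii) both fail for the
modules $E(\lambda)$, whatever the values of $Q_1,\dots,Q_r$. Take
$\lambda=((n),(0),\dots,(0))$ and $\mu=((0),\dots,(0),(n))$. Then
$\lambda'=\omega$ and $\Eo(\lambda)\cong T(\omega)=\Delta(\omega)$, so
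$\Eo(\lambda)\varphi_\mu=0$. However, $-q^{-1}=q$, so
$n_\lambda\in\HH m_\mu$ and $m_\mu\mapsto n_\lambda$ defines a non--zero
element of $E(\lambda)\varphi_\mu$. Hence $E(\lambda)$ is strictly larger
than $T(\omega)$.

In fact $E(\lambda)$ is not a tilting module. The space
$E(\lambda)\varphi_\omega\cong N(\lambda)$ is one dimensional, so a Weyl
filtration of $E(\lambda)$ could have only one factor. A Weyl module which
is tilting is simple, whereas $E(\lambda)$ has the proper non--zero
submodule $\Eo(\lambda)$. The step in~\cite{M:tilt} which needs
$q\ne-q^{-1}$ is in the proof of Theorem~6.5, where $xT_i=qx$ is used to
exclude tableaux with $i$ and $i+1$ in the same column.
\end{Remark}

\end{document}
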